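\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A characterisation of the conditioned limits of\\ inverted max-stable processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverted max-stable processes are a standard model for asymptotically independent spatial extremes. Their limit laws given a large value at one site have been derived mainly for pairs of sites, under sufficient conditions on the spectral density. We give necessary and sufficient conditions for these limits to exist, for an arbitrary spectral measure and an arbitrary set of sites, and we determine every limit process that can occur. We identify exactly when the canonical norming of Heffernan and Tawn is valid. We also characterise asymptotic conditional independence, which answers a question of Papastathopoulos and Tawn. The limit is found explicitly for every inverted Brown--Resnick process. Among the isotropic ones in the plane, the Smith process, previously reported to have independent residuals, is the only one that does not: its residuals are dependent along each ray from the conditioning site.
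\end{abstract}

\section{Introduction}

For many environmental variables, the more severe an event is, the more localised it becomes. Max-stable processes cannot describe this, because their extremal dependence does not weaken with the level. For this reason \citet{WT12} proposed inverted max-stable processes. In unit exponential margins these are the processes $X=1/X_F$, where $X_F$ is max-stable with unit Fr\'echet margins.

The shape of an extreme event is described by the conditioned approach of \citet{HT04} and \citet{HR07}, developed for spatial data by \citet{WT22}. Label the conditioning site $0$ and let $S$ be the set of the other sites. One looks for norming functions $a_s$ and $b_s>0$ such that, as $u\to\infty$,
\begin{equation}\label{eq:random}
\left(X_0-u,\ \left\{\frac{X_s-a_s(X_0)}{b_s(X_0)}\right\}_{s\in S}\right)\ \Big|\ X_0>u\quad\longrightarrow\quad (E,Z)
\end{equation}
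in finite-dimensional distributions. Here $E$ is unit exponential and independent of the residual process $Z$, whose margins are non-degenerate. Applications mostly use the canonical family
\begin{equation}\label{eq:canonical}
a(x)=\alpha x,\qquad b(x)=x^\beta,\qquad \alpha\in[0,1],\ \beta<1.
\end{equation}
Independence of the variables $Z_s$ is called asymptotic conditional independence.

The work closest to ours is that of \citet{PT16}. For a pair of sites they showed that the norming depends on the spectral measure near its lower end point. They obtained the limit under several sufficient conditions, which we recall in Section~\ref{sec:known}, and found the first examples outside family~\eqref{eq:canonical}. For more than two sites they stated, without a detailed proof, that the inverted Smith process is asymptotically conditionally independent, and they asked which processes have this property. \citet{WT22} quote that statement for inverted Brown--Resnick processes. Other later work uses the bivariate examples as Markov kernels \citep{PSTB17}, gives second-order terms for the inverted logistic model \citep{LDT19}, and relates norming functions to limit sets \citep{NW22}. We know of no necessary conditions for this class, and no general description of $Z$.

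We prove three theorems, none of which assumes a density. Theorem~\ref{thm:biv} shows that a bivariate limit exists if and only if the spectral distribution function is regularly varying or $\Gamma$-varying at its lower end point. Theorem~\ref{thm:spatial} gives the condition for any set of sites and lists all the possible processes $Z$. Theorem~\ref{thm:aci} characterises asymptotic conditional independence for every inverted max-stable process.

Two observations underlie the proofs. First, given $X_0>n$, the process $X/n$ is exactly a minimum of $n$ independent copies of a fixed process. This reduces existence to classical extreme value theory. Second, the exponent of that fixed process is convex and has an integral representation, which restricts the dependence that can survive in the limit.

Section~\ref{sec:ims} gives the exact conditional distributions. Section~\ref{sec:biv} treats pairs of sites, and Section~\ref{sec:spatial} treats processes and examples. The proofs are in the Appendix. Throughout, convergence of processes means convergence of finite-dimensional distributions.

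\section{Inverted max-stable processes}\label{sec:ims}

\subsection{Exact conditional distributions}

The set $S$ is arbitrary, $J$ always denotes a finite subset of it, and operations on vectors are componentwise. By the spectral representation of max-stable laws \citep[Chapter~6]{HF06}, there are non-negative variables $W_0$ and $W_s$, $s\in J$, with unit means, such that
\begin{equation}\label{eq:surv}
\Pr(X_0>x,\,X_J>y)=\exp\Big[-\E\max\Big\{xW_0,\ \max_{s\in J}y_sW_s\Big\}\Big],\qquad x\ge0,\ y\in\R^J.
\end{equation}
We exclude sites with $X_s=X_0$ almost surely, whose conditional law is degenerate. Define the convex function
\[
\Lambda_J(r)=\E\Big(\max_{s\in J}r_sW_s-W_0\Big)_+,\qquad r\in\R^J.
\]
In terms of the exponent measure $V$ of the sites $\{0\}\cup J$, we have $\Lambda_J(r)=V(1,1/r)-1$ for $r>0$. Let $Q$ be the probability measure with density $W_0$, and under $Q$ put $R_s=W_0/W_s\in(0,\infty]$. The variables $1/R_s$ describe the max-stable process given a large value at site $0$; see \citet{EMOS14}.

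\begin{lemma}\label{lem:exact}
For $x>0$ and $y\in\R^J$,
\begin{align}
\Pr(X_J>y\mid X_0>x)&=\exp\{-x\Lambda_J(y/x)\},\label{eq:exceed}\\
\Pr(X_J>y\mid X_0=x)&=Q(R_J>y/x)\exp\{-x\Lambda_J(y/x)\}.\label{eq:kernel}
\end{align}
The laws of the vectors $R_J$ are consistent, so they define a process $R$ on $S$.
\end{lemma}

Formula~\eqref{eq:kernel} corresponds to the one-point conditional law of \citet{DE13}. We always use this version of the conditional distribution.

Let $H_s$ be the spectral measure of the pair $(0,s)$, so that $\Lambda_s(r)=\int_{[0,1]}\{r(1-w)-w\}_+\,\mathrm dH_s(w)$. Let $w_s\in[0,1/2)$ be the lower end point of its support, and put
\[
\alpha_s=\frac{w_s}{1-w_s}<1,\qquad p_s=w_sH_s(\{w_s\}),\qquad F_s(r)=Q(R_s\le r).
\]
With a prime denoting the right derivative, for $r\geq 0$,
\begin{equation}\label{eq:deriv}
\Lambda_s'(r)=\E(W_s;\,W_0\le rW_s)=\int_{[0,\,r/(1+r)]}(1-w)\,\mathrm dH_s(w),\qquad F_s(r)=r\Lambda_s'(r)-\Lambda_s(r).
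\end{equation}
In particular $R_s\ge\alpha_s$ and $Q(R_s=\alpha_s)=\alpha_s\Lambda_s'(\alpha_s)=p_s<1$. The function $\Lambda_s$ vanishes up to $\alpha_s$ and then increases strictly to infinity. Hence the equation
\[
x\Lambda_s\{q_s(x)\}=1
\]
defines a continuous function $q_s$ that decreases to $q_s(\infty)=\alpha_s$.

\subsection{Three forms of the conditioned limit}

We consider three statements, each understood to hold for every $J$ and for some norming functions.
\begin{itemize}
\item[(K)] Given $X_0=x$, the vector $\{X_J-a_J(x)\}/b_J(x)$ converges in law as $x\to\infty$.
\item[(D)] Given $X_0>x$, the vector $\{X_J-a_J(x)\}/b_J(x)$ converges in law as $x\to\infty$.
\item[(R)] Limit~\eqref{eq:random} holds, with measurable norming functions such that, for all $s$ and $x>0$,
\begin{equation}\label{eq:regular}
\frac{b_s(u+x)}{b_s(u)}\to\psi_{1,s}(x)\in(0,\infty),\qquad \frac{a_s(u+x)-a_s(u)}{b_s(u)}\to\psi_{2,s}(x)\in\R,\qquad u\to\infty.
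\end{equation}
\end{itemize}
Each margin of the limit must be a law on $[-\infty,\infty)$ other than a point mass. For general random vectors these statements are not equivalent \citep{RZ14,DJ17}.

\begin{remark}
Condition~\eqref{eq:regular} is that of \citet{HR07}, and some such condition is needed to give limit~\eqref{eq:random} content. Take $a_s(x)=x^2\sin(x^2)$ and $b_s(x)=x^2$. The normalised variable is then $-\sin(X_0^2)+o_p(1)$. It has an arcsine limit, independent of $E$, whatever the spectral measure.
\end{remark}

\section{Conditional representations}\label{sec:biv}

In this section $S$ is a single site. We drop the subscript $s$ and write $w_\ell$ for the lower end point of $H$. A function $g$ is regularly varying at $0$ with index $\rho$ if $g(\delta z)/g(\delta)\to z^\rho$ for all $z>0$ as $\delta\downarrow0$. It is $\Gamma$-varying at $0$ if $g\{\delta+zf(\delta)\}/g(\delta)\to e^z$ for all $z\in\R$ and some auxiliary function $f>0$.

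\subsection{Known representations}\label{sec:known}

\citet{HT04} found a Weibull limit when $H$ has a density $h(w)\sim Cw^t$ at zero; see also \citet{WT13}. They also showed that the multivariate inverted logistic model is asymptotically conditionally independent. \citet[Corollary~1]{PT16} treated an atom at $w_\ell$, and densities $h(w_\ell+\delta)\sim\delta^t\mathcal L(\delta)$, $t>-1$, whose slowly varying factor satisfies
\begin{equation}\label{eq:extra}
\mathcal L\{\delta\mathcal L(\delta)^{-\theta}\}/\mathcal L(\delta)\to1,\qquad 0<\theta<1.
\end{equation}
For smooth $\Gamma$-varying densities they approximated the conditional survivor function. They found normings and reversed Gumbel limits in two such cases: the Smith model and $h(w)\sim w^t\exp(-Cw^{-\gamma})$.

\subsection{General spectral measures}

The deciding condition concerns the distribution function of $H$ rather than its density.
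\begin{itemize}
\item[(H)] The function $\delta\mapsto H([0,w_\ell+\delta])$ is either regularly varying at $0$ with index $\kappa-1$, where $1\le\kappa<\infty$, or $\Gamma$-varying at $0$, in which case we put $\kappa=\infty$.
\end{itemize}
If $H$ has an atom at $w_\ell$, then (H) holds with $\kappa=1$.

\begin{theorem}\label{thm:biv}
For a bivariate inverted max-stable distribution, (K), (D), (R) and (H) are equivalent. When they hold, one can take
\begin{equation}\label{eq:norming}
\begin{array}{llll}
a(x)=\alpha x,& b(x)=x\{q(x)-\alpha\},& T(z)=z_+^\kappa,&\text{if }\kappa<\infty,\\[3pt]
a(x)=xq(x),& b(x)=1/\Lambda'\{q(x)\},& T(z)=e^z,&\text{if }\kappa=\infty.
\end{array}
\end{equation}
The limiting survivor function is $\{1-p\one(z\ge0)\}e^{-T(z)}$ in (K) and (R), and $e^{-T(z)}$ in (D). For any other valid norming $(\tilde a,\tilde b)$, the ratio $\tilde b/b$ converges in $(0,\infty)$ and $(\tilde a-a)/b$ converges in $\R$. Thus the limit is unique up to location and scale, and has no mass at $-\infty$.
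\end{theorem}

\begin{corollary}\label{cor:canonical}
A member of the canonical family~\eqref{eq:canonical} is a valid norming if and only if $H([0,w_\ell+\delta])\sim C\delta^\rho$ as $\delta\downarrow0$, for some $C>0$ and $\rho\ge0$. Its parameters are then $\alpha=w_\ell/(1-w_\ell)$ and $\beta=\rho/(1+\rho)$.
\end{corollary}

\begin{remark}
Condition~\eqref{eq:extra} is not needed. For example, $\mathcal L(\delta)=\exp\{(-\log\delta)^\nu\}$ with $1/2\le\nu<1$ violates it, but (H) holds with $\kappa=t+2$. Discrete and singular spectral measures are covered too. On the other hand, a bounded smooth density does not guarantee a limit. If $h(w)=2+\sin(\log w)$ near zero and $H(\{0\})=0$, then $H([0,\delta])/\delta$ is a positive non-constant periodic function of $\log\delta$, so (H) fails.
\end{remark}

\section{Spatial extensions}\label{sec:spatial}

\subsection{Existence and form of the limit process}

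We divide the sites that satisfy (H) into five types.
\begin{center}
\begin{tabular}{cll}
\hline
Type & Definition & Law of $Z_s$\\ \hline
I & $\alpha_s=0$, $\kappa_s=1$ & exponential\\
II & $\alpha_s=0$, $1<\kappa_s<\infty$ & Weibull\\
III & $\alpha_s>0$, $\kappa_s<\infty$, $p_s=0$ & Weibull or exponential\\
IV & $\kappa_s=\infty$ & reversed Gumbel\\
V & $p_s>0$ & exponential with an atom at $0$\\ \hline
\end{tabular}
\end{center}
Each of the types I, II, IV and V forms one \emph{class}. Type III is split into one class for each value of $\kappa_s$. The classes are determined by the bivariate distributions alone.

By a \emph{tail function} we mean a family $L=(L_J)$ of stable tail dependence functions. That is, each $L_J$ is homogeneous of order one on $[0,\infty)^J$, and the functions $e^{-L_J}$ are the survivor functions of a process with unit exponential margins. That process is then inverted max-stable. When $\kappa_s=1$ we take $T_s'(z)=\one(z>0)$.

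\begin{theorem}\label{thm:spatial}
$(i)$ Statements (K), (D) and (R) are equivalent. They hold if and only if every site satisfies (H) and
\begin{equation}\label{eq:Lstar}
L^*_{J,x}(v)=x\Lambda_J\big[\{q_s(x/v_s)\}_{s\in J}\big]
\end{equation}
converges as $x\to\infty$, for every $J$ and $v\in(0,\infty)^J$.

\smallskip\noindent$(ii)$ Suppose that they hold, and let $Z$ be the limit in (K) and (R) under norming~\eqref{eq:norming}. The restrictions of $Z$ to the different classes are independent. On each class of type I--IV there are a tail function $L$ and, for type III, constants $c_s>0$, such that $\Pr(Z_J>z)=\exp\{-\tau_J(z)\}$ with
\begin{align}
\tau_J(z)&=L_J\big[\{T_s(z_s)\}_{s\in J}\big]&&\text{(types I and IV)},\label{eq:I}\\
\tau_J(z)&=\int_0^\infty L_J\Big[\Big\{(\kappa_s-1)\,T_s\Big(\frac{z_s}{1+u}\Big)\Big\}_{s\in J}\Big]\,\mathrm du&&\text{(type II)},\label{eq:II}\\
\tau_J(z)&=\int_0^\infty L_J\big[\{c_sT_s'(z_s-c_su)\}_{s\in J}\big]\,\mathrm du&&\text{(type III)}.\label{eq:III}
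\end{align}
On the class of type V, with $M=\{s:R_s=\alpha_s\}$ and $\max\emptyset=0$,
\begin{equation}\label{eq:V}
\Pr(Z_J>z)=Q(z_s<0\text{ for all }s\in J\cap M)\,\exp\Big\{-\E_Q\max_{s\in J\cap M}\frac{(z_s)_+}{p_s}\Big\}.
\end{equation}

\smallskip\noindent$(iii)$ Every process described in $(ii)$ is the limit for some inverted max-stable process. The types, the indices $\kappa_s$ permitted by them, the tail functions and the constants $c_s$ can be chosen freely. So can the random set $M$ of type V sites, subject to $p_s=Q(s\in M)\in(0,1)$.
\end{theorem}

\begin{remark}
Under canonical norming, $Z_s$ and $Z_t$ can therefore be dependent in only two situations. Either $\alpha_s,\alpha_t>0$ and $\beta_s=\beta_t$, or $\alpha_s=\alpha_t=0$ and the exponents $\beta_s,\beta_t$ are both zero or both positive.
\end{remark}

The next result shows how to compute $L$ and $c_s$ for a given model. With norming~\eqref{eq:norming}, put
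\[
n_s(x)=1+a_s(x)/b_s(x).
\]
Write $R_s=F_s^{\leftarrow}(U_s)$, where $U_s$ is uniform on $(0,1)$ under $Q$; this is always possible after randomising at the atoms of $F_s$. Define
\[
L_{J,\varepsilon}(v)=\varepsilon^{-1}Q(U_s\le\varepsilon v_s\text{ for some }s\in J).
\]

\begin{proposition}\label{prop:compute}
Let $J$ lie in one class of type II, III or IV. Suppose that, for some $t\in J$, $n_s(x)/n_t(x)\to c_s\in(0,\infty)$ for all $s\in J$. If $L_{J,\varepsilon}\to L_J$ as $\varepsilon\downarrow0$, then the conditioned limit exists on $J$. It is given by~\eqref{eq:II} for type II, and by~\eqref{eq:III} for types III and IV. If the indices $\kappa_s$ exceed one, convergence of $L_{J,\varepsilon}$ is also necessary for the limit to exist.
\end{proposition}

The assumption on $n_s/n_t$ is automatic for type II and under canonical norming. Formula~\eqref{eq:III} does not change if all the $c_s$ are multiplied by the same constant.

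\subsection{Asymptotic conditional independence}

This property can be defined even when no affine norming exists. Put $\xi_s=X_0\Lambda_s(X_s/X_0)$. By Lemma~\ref{lem:exact}, for every spectral measure and every $v>0$,
\[
\Pr(\xi_s>v\mid X_0=x)=[1-F_s\{q_s(x/v)\}]\,e^{-v}\to(1-p_s)e^{-v}.
\]
We call $X$ asymptotically conditionally independent if, given $X_0=x\to\infty$, the $\xi_s$ converge to independent variables. When every site satisfies (H), this is the same as saying that $Z$ exists and has independent components. Indeed, by~\eqref{eq:taux} below, the map from the normalised $X_s$ to $\xi_s$ converges locally uniformly to $T_s$, which is one-to-one on the support of $Z_s$.

\begin{theorem}\label{thm:aci}
An inverted max-stable process is asymptotically conditionally independent if and only if $p_s>0$ for at most one site and, for all $s\ne t$,
\begin{equation}\label{eq:aci}
x\Lambda_{\{s,t\}}\{q_s(x),q_t(x)\}\to2,\qquad x\to\infty.
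\end{equation}
Suppose that $s$ and $t$ satisfy (H). Then \eqref{eq:aci} holds whenever they belong to different classes. If neither is of type I, it is equivalent to
\begin{equation}\label{eq:aciQ}
Q\{R_s\le q_s(x)\text{ and }R_t\le q_t(x)\mid R_s\le q_s(x)\text{ or }R_t\le q_t(x)\}\to0.
\end{equation}
\end{theorem}

Condition~\eqref{eq:aci} involves only trivariate exponent measures. It is the analogue of the classical pairwise criterion for independence of componentwise maxima \citep{S60,HF06}.

\subsection{Inverted Brown--Resnick and Smith models}

Let $\eta$ be a centred Gaussian process with $\eta_0=0$ and variogram $\gamma(s,t)=\operatorname{var}(\eta_s-\eta_t)$, and suppose that $\lambda_s=\gamma(s,0)^{1/2}>0$ for $s\in S$. The Brown--Resnick model \citep{KSH09} has $W_0=1$ and $W_s=\exp(\eta_s-\lambda_s^2/2)$. The model of \citet{S90} is the case $\eta_s=s\cdot N$, for a non-singular Gaussian vector $N$.

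Call $s$ and $t$ \emph{aligned} if $\eta_s/\lambda_s=\eta_t/\lambda_t$ almost surely, that is, if $\gamma(s,t)=(\lambda_s-\lambda_t)^2$. This is an equivalence relation.

\begin{proposition}\label{prop:BR}
$(i)$ For every inverted Brown--Resnick process, all sites are of type IV and the limit $Z$ exists. Its restrictions to the different equivalence classes of aligned sites are independent. For a set $J$ of aligned sites,
\begin{equation}\label{eq:BR}
\Pr(Z_J>z)=\exp\Big\{-\int_0^\infty\max_{s\in J}\lambda_s^{-1}\exp(z_s-u/\lambda_s)\,\mathrm du\Big\}.
\end{equation}
Hence $Z_s$ and $Z_t$ are independent if and only if $s$ and $t$ are not aligned.

\smallskip\noindent$(ii)$ Let $S=\R^k\setminus\{0\}$ with $k\ge2$, and let $\gamma(s,t)$ be a continuous function of $|s-t|$. Then the process is asymptotically conditionally independent if and only if it is not an inverted Smith process.
\end{proposition}

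In the Smith model, two sites are aligned exactly when they lie on the same ray from the conditioning site. For $s=\theta t$ with $0<\theta<1$, formula~\eqref{eq:BR} gives
\[
-\log\Pr(Z_s>0,Z_t>0)=1+(1-\theta)\theta^{\theta/(1-\theta)}.
\]
This equals $5/4$ at $\theta=1/2$, whereas independence would give $2$. So the factorisation stated by \citet[Section~4]{PT16} holds for sites on distinct rays, but fails for the whole process. The independence quoted by \citet{WT22} is correct for all the other isotropic models in~$(ii)$.

\subsection{Two further models}

The extremal-$t$ model has $W_s$ proportional to $(\eta_s)_+^\nu$ at all sites, including $0$, where $\eta$ is now a standard Gaussian process with non-singular finite-dimensional laws. Here $H_s(\{0\})=\E(W_s;W_0=0)>0$, so all sites are of type I. Dominated convergence in~\eqref{eq:kernel} gives, for $y\ge0$,
\[
\Pr(X_J>y\mid X_0=x)\to\exp\Big\{-\E\Big(\max_{s\in J}y_sW_s;\ W_0=0\Big)\Big\}.
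\]
No two residuals are independent, because $\Pr(\eta_0<0,\eta_s>0,\eta_t>0)>0$.

Type III occurs in the planar storm model with Student kernel $f(u)\propto(1+|u|^2)^{-m}$, $m>1$. Here $W_0=1$ and $W_s=f(\zeta-s)/f(\zeta)$, where $\zeta$ has density $f$. For $0<\rho<1$,
\[
R_s\le\rho^m\iff\Big|\zeta-\frac{s}{1-\rho}\Big|^2\le\frac{\rho|s|^2}{(1-\rho)^2}-1.
\]
The squared radius increases in $\rho$ and has a simple zero $\rho_s\in(0,1)$. So $\alpha_s=\rho_s^m$ and $F_s(\alpha_s+\delta)\sim C_s\delta$, and the norming is canonical with $\beta_s=1/2$. The discs shrink to the points $\rho_s^{-1/2}s/|s|$, which differ for different sites. Hence \eqref{eq:aciQ} holds, and the residuals are independent Rayleigh variables.

\section{Appendix}

We use the following classical result \citep[Theorems~1.2.1 and 1.2.5]{HF06}. Let $G$ be a distribution function with lower end point $0$. Affinely normalised minima of independent samples from $G$ have a non-degenerate limit on $\R$ if and only if $G$ is regularly varying at $0$ with positive index, or $\Gamma$-varying at $0$. In the second case $\int_0^\delta G(u)\,\mathrm du/G(\delta)$ is an auxiliary function. We also use Karamata's theorem, the monotone density theorem and convergence of types. Finally, if convex functions $\phi_x$ converge pointwise on $\R$ to $\phi$, and $y_x\to y$, then $\phi_x'(y_x)\to\phi'(y)$ whenever $\phi$ is differentiable at $y$.

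\subsection{Proof of Lemma~\ref{lem:exact}}

The expectation in~\eqref{eq:surv} equals $x+x\Lambda_J(y/x)$, which gives~\eqref{eq:exceed}. It is convex and Lipschitz in $x$, with left derivative
\[
\E\Big(W_0;\ xW_0>\max_{s\in J}y_sW_s\Big)=Q(R_J>y/x).
\]
So the law of $X$ determines that of $R_J$, and consistency follows. Also, for each $u\geq0$, integrating the right side of~\eqref{eq:kernel} against $e^{-x}\,\mathrm dx$ over $(u,\infty)$ gives $\Pr(X_0>u,X_J>y)$. For each $x$, that right side is the survivor function of the minimum of two independent vectors. It is therefore a version of the conditional law.\qed

\subsection{Proof of Theorem~\ref{thm:biv} and Corollary~\ref{cor:canonical}}

Put $\Lambda_*(\delta)=\Lambda(\alpha+\delta)$.

\emph{Step 1: (H) holds if and only if $\Lambda_*$ is regularly varying with index $\kappa$, or $\Gamma$-varying, respectively.}
By~\eqref{eq:deriv}, $\Lambda'(r)\sim(1-w_\ell)H([0,r/(1+r)])$ as $r\downarrow\alpha$. The map $r\mapsto r/(1+r)$ is smooth with positive derivative. For monotone functions both kinds of variation hold locally uniformly, and auxiliary functions are $o(\delta)$ because our functions vanish for $\delta<0$. So (H) is equivalent to the same property of $\Lambda_*'$.

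For regular variation, the claim now follows from Karamata's theorem and the monotone density theorem; convexity forces the index of $\Lambda_*$ to be at least one. Suppose that $\Lambda_*$ is $\Gamma$-varying with auxiliary function $f$. The convex functions $z\mapsto\Lambda_*\{\delta+zf(\delta)\}/\Lambda_*(\delta)$ converge to $e^z$, and so do their derivatives. Hence $f\sim\Lambda_*/\Lambda_*'$ and $\Lambda_*'$ is $\Gamma$-varying. Conversely, if the distribution function $\Lambda_*'$ is $\Gamma$-varying, then $f=\Lambda_*/\Lambda_*'$ is an auxiliary function for it, and
\[
\frac{\Lambda_*\{\delta+zf(\delta)\}}{\Lambda_*(\delta)}=1+\int_0^z\frac{\Lambda_*'\{\delta+uf(\delta)\}}{\Lambda_*'(\delta)}\,\mathrm du\to e^z.
\]

\emph{Step 2: (H) implies (D), (K) and (R).}
Take norming~\eqref{eq:norming} and put $A=a/x$ and $B=b/x$. Since $x=1/\Lambda(q)$, Step~1 gives
\begin{equation}\label{eq:taux}
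\tau_x(z):=x\Lambda\{A(x)+B(x)z\}\to T(z),\qquad z\in\R.
\end{equation}
With~\eqref{eq:exceed} this is (D). We have $A+Bz\to\alpha$, and $p>0$ forces $\kappa=1$. So $F(A+Bz)\to p\one(z\ge0)$, and \eqref{eq:kernel} gives (K). Limit~\eqref{eq:random} follows from (K) by dominated convergence.

It remains to check~\eqref{eq:regular}. For $t>0$ we have $x\Lambda\{A(tx)+B(tx)z\}\to T(z)/t$. Convergence of types, with $1/\infty=0$, then gives
\begin{equation}\label{eq:Brv}
B(tx)/B(x)\to t^{-1/\kappa},\qquad A(tx)-A(x)=O\{B(x)\}.
\end{equation}
So $b$ is regularly varying at infinity and $\psi_1=1$. In both cases of~\eqref{eq:norming}, $b(x)\to1/\Lambda'(\alpha)\in(0,\infty]$. For $\kappa<\infty$ this gives $\psi_2(x)=px$. For $\kappa=\infty$ we have $b\to\infty$. Also $a=q/\Lambda(q)$ is non-decreasing by convexity, and $a(u+x)-a(u)\le xq(u)$. So $\psi_2=0$.

\emph{Step 3: (R) implies (D) with the same norming, for any number of sites.}
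Given $X_0>u$, the excess $E=X_0-u$ is exactly unit exponential, and
\[
\frac{X_s-a_s(u)}{b_s(u)}=\frac{b_s(u+E)}{b_s(u)}\,\frac{X_s-a_s(X_0)}{b_s(X_0)}+\frac{a_s(u+E)-a_s(u)}{b_s(u)}.
\]
By~\eqref{eq:regular}, these variables converge jointly to $\psi_{1,s}(E)Z_s+\psi_{2,s}(E)$. Measurability of the functions $\psi$ suffices here, by Lusin's theorem, because the law of $E$ is fixed. Each limit variable is non-degenerate given $E$, and hence non-degenerate.

\emph{Step 4: each of (K) and (D) implies (H).}
If $p>0$, then (H) holds. If $p=0$, the functions \eqref{eq:exceed} and \eqref{eq:kernel} differ by at most $\sup_rF(r)e^{-x\Lambda(r)}\to0$. So we may assume (D).

Suppose that the limit has mass $1-e^{-c}\in(0,1)$ at $-\infty$. Given $X_0>x$, the level exceeded with probability $e^{-v}$ is $xq(x/v)$. After normalisation this level tends to $-\infty$ if $v<c$ and stays bounded if $v>c$. Put $\Delta(x)=q(x/2)-q(x)>0$. Taking $v=3c/4$, $3c/2$ and $3c$ shows that $\Delta(x)/\Delta(x/2)\to\infty$. This contradicts $\Delta(x)\to0$, so the limit is a law on $\R$.

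By~\eqref{eq:exceed}, for integer $x$ the conditional law of $X_s/x$ is that of the minimum of $x$ independent variables with survivor function $e^{-\Lambda}$. The classical result shows that $1-e^{-\Lambda_*}\sim\Lambda_*$ is regularly varying or $\Gamma$-varying. Step~1 gives (H).

\emph{Step 5: uniqueness.}
By Step~3 we need only consider (K) and (D). Let $Y_x$ be the variable normalised by~\eqref{eq:norming}. Its limit $Y$ is real, non-degenerate and unbounded above. Another valid norming gives $(Y_x-c_x)/d_x$. Along a subsequence, let $c_x\to c\in[-\infty,\infty]$ and $d_x\to d\in[0,\infty]$. If $d=\infty$, or if $d<\infty$ and $c$ is infinite, any limit is degenerate. If $d=0$ and $c$ is finite, mass at least $\Pr(Y>c)>0$ escapes to $+\infty$. So $c\in\R$, $0<d<\infty$, and the limit is $(Y-c)/d$. Its law determines $(c,d)$, so $c_x$ and $d_x$ converge. This proves the theorem.

\emph{The corollary.}
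If a canonical norming is valid, Step~5 gives $b(x)\sim C'x^\beta$. By~\eqref{eq:Brv}, $\beta=1-1/\kappa$, so $\kappa<\infty$. Since $b(x)=o(x)$, Step~5 also forces the slope to be $w_\ell/(1-w_\ell)$. Conversely, $b(x)\sim C'x^{1-1/\kappa}$ with $\kappa<\infty$ makes this canonical norming valid. That relation is equivalent to $\Lambda_*(\delta)\sim(\delta/C')^\kappa$ and hence, as in Step~1, to $H([0,w_\ell+\delta])\sim C\delta^{\kappa-1}$.\qed

\subsection{Two lemmas for several sites}

Define
\[
I_{st}(r)=\E\min\{(r_sW_s-W_0)_+,(r_tW_t-W_0)_+\}=\Lambda_s(r_s)+\Lambda_t(r_t)-\Lambda_{\{s,t\}}(r),
\]
which is non-decreasing in $r$. Since $\Lambda_J(r)=\E\max_{s\in J}(r_sW_s-W_0)_+$ and each term is monotone in $r_s$,
\begin{equation}\label{eq:lip}
|\Lambda_J(r)-\Lambda_J(\tilde r)|\le\sum_{s\in J}|\Lambda_s(r_s)-\Lambda_s(\tilde r_s)|.
\end{equation}
If $J$ is partitioned into sets $J_i$, then
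\begin{equation}\label{eq:bonf}
0\le\sum_i\Lambda_{J_i}(r)-\Lambda_J(r)\le\sum I_{st}(r),
\end{equation}
where the last sum is over pairs of sites in different parts. If $H_s(\{0\})=0$, then $W_s=0$ almost surely on $\{W_0=0\}$. Changing measure to $Q$ therefore gives
\begin{align}
\Lambda_J(r)&=\int_0^\infty Q\{R_s\le r_s/(1+u)\text{ for some }s\in J\}\,\mathrm du,\label{eq:union}\\
I_{st}(r)&=\int_0^\infty Q\{R_s\le r_s/(1+u),\ R_t\le r_t/(1+u)\}\,\mathrm du.\label{eq:inter}
\end{align}
The first formula requires $H_s(\{0\})=0$ for all $s\in J$, and the second requires it for one of the two sites. Only sites of type I can have $H_s(\{0\})>0$.

Now let the sites satisfy (H), fix $z$, and put $r_s=A_s(x)+B_s(x)z_s$. The size of $n_s=1+A_s/B_s$ is determined by the class, as follows.
\begin{itemize}
\item For types I and II, $n_s=1$.
\item For type IV, $n_s\to\infty$ because auxiliary functions are $o(\delta)$, and $n_s$ is slowly varying by~\eqref{eq:Brv}.
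\item For types III and V, $n_s$ is regularly varying with index $1/\kappa_s$, and $n_s/x\to\alpha_s\Lambda_s'(\alpha_s)=p_s$.
\end{itemize}

\begin{lemma}\label{lem:g}
If $s$ is of type I, then $xF_s(r_s)\to0$. Otherwise $xF_s\{q_s(x)\}/n_s$ has a limit in $(0,\infty)$, and
\[
g_{s,x}(u):=\frac{x}{n_s}F_s\Big(\frac{r_s}{1+u/n_s}\Big)\ \longrightarrow\ g_s(u):=
\begin{cases}(\kappa_s-1)T_s\{z_s/(1+u)\}&\text{(type II)},\\ T_s'(z_s-u)&\text{(types III--V)}\end{cases}
\]
in $L^1(0,\infty)$.
\end{lemma}

\begin{proof}
Drop the subscript. By~\eqref{eq:deriv},
\[
xF(A+By)=(n-1+y)\tau_x'(y)-\tau_x(y),
\]
where the convex functions $\tau_x$ converge to $T$. For types I and II, the right side tends to $(\kappa-1)T(y)$. Take $y=z$, $y=1$ or $y=z/(1+u)$ to get the stated pointwise limits.

For the other types $n\to\infty$, and $r/(1+u/n)=A+By_x$ with
\[
y_x=\frac{z-u(n-1)/n}{1+u/n}\to z-u.
\]
So $g_x(u)\to T'(z-u)$ for $u\ne z$. The point $q(x)$ corresponds to $y=1$ if $\kappa<\infty$ and to $y=0$ if $\kappa=\infty$, and $T$ has a positive derivative there.

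Finally, \eqref{eq:union} gives $\int g_x=\tau_x(z)\to T(z)=\int g$. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $t$ not be of type I. If $s$ is of type I, or if $n_s/n_t\to0$, then $xI_{st}(r)\to0$. The same holds along any subsequence or ultrafilter on which $x\to\infty$. In particular, $xI_{st}(r)\to0$ for any two sites in different classes.
\end{lemma}

\begin{proof}
Split the integral~\eqref{eq:inter} at $u=K/n_t$. The upper part contributes at most $\int_K^\infty g_{t,x}$ to $xI_{st}(r)$. The lower part contributes at most $KxF_s(r_s)$ if $s$ is of type I, and at most $\int_0^{Kn_s/n_t}g_{s,x}$ otherwise. By Lemma~\ref{lem:g}, $\limsup xI_{st}(r)\le\int_K^\infty g_t$. Now let $K\to\infty$. For the last claim, the list above shows that $n_s/n_t$ tends to $0$ or $\infty$ when $s$ and $t$ are in different classes and neither is of type I.
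\end{proof}

\subsection{Proof of Theorem~\ref{thm:spatial}$(i)$ and $(ii)$}

Suppose that all sites satisfy (H), and put $\tau_{J,x}(z)=xΛ_J(r)$. Under norming~\eqref{eq:norming}, the survivor function in (D) is $\exp\{-\tau_{J,x}(z)\}$. The one in (K) is
\begin{equation}\label{eq:pi}
\{\pi_J(z)+o(1)\}\exp\{-\tau_{J,x}(z)\},\qquad \pi_J(z)=Q(z_s<0\text{ for all }s\in J\cap M).
\end{equation}
Since $Q(s\in M)=p_s$, the factor $\pi_J$ involves only sites of type V.

\emph{Type V.}
We have $x(r_sW_s-W_0)=b_sz_sW_s-x(W_0-\alpha_sW_s)$, with $W_0\ge\alpha_sW_s$ almost surely and $b_s\to\alpha_s/p_s$. So for $J$ of type V, dominated convergence gives, with no further assumption,
\begin{equation}\label{eq:tauV}
\tau_{J,x}(z)\to\E_Q\max_{s\in J\cap M}(z_s)_+/p_s.
\end{equation}

\emph{Part $(i)$.}
By~\eqref{eq:lip}, $L^*_{J,x}$ is $1$-Lipschitz on $[0,\infty)^J$ for the $\ell^1$ norm, and $\tau_{J,x}(z)-L^*_{J,x}[\{T_s(z_s)\}_s]\to0$. So convergence of~\eqref{eq:Lstar} is equivalent to pointwise convergence of $\tau_{J,x}$. The latter gives (D) and (K), since the margins are tight. It then gives (R), as in Step~2 above.

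Conversely, (R) implies (D) by Step~3. If (D) or (K) holds, Theorem~\ref{thm:biv} gives (H) at each site and lets us change to norming~\eqref{eq:norming}. Under (D) the limit has continuous margins, so the survivor functions converge everywhere. Hence $\tau_{J,x}(z)$, which is bounded by $\sum_s\tau_{s,x}(z_s)$, converges. Under (K) the same argument applies when $J$ has no site of type V. Convergence for general $J$ then follows from \eqref{eq:tauV}, \eqref{eq:bonf} and Lemma~\ref{lem:sep}.

\emph{Part $(ii)$: independence, and types I, IV and V.}
Let $\tau_J$ and $L_J^*$ be the limits. By \eqref{eq:bonf} and Lemma~\ref{lem:sep}, $\tau_J$ is additive over classes. With~\eqref{eq:pi} and \eqref{eq:tauV}, this gives the independence and formula~\eqref{eq:V}.

Next, $\exp(-L^*_{J,x})$ is the survivor function of $\{x\Lambda_s(X_s/x)\}_{s\in J}$ given $X_0>x$, and it has unit exponential margins. Also $L^*_{J,x}(\theta v)=\theta L^*_{J,x/\theta}(v)$. So $L^*$ is a tail function, and
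\begin{equation}\label{eq:stable}
\tau_J(z)=L_J^*\big[\{T_s(z_s)\}_{s\in J}\big].
\end{equation}
This proves~\eqref{eq:I}.

\emph{Part $(ii)$: types II and III.}
Fix an ultrafilter on $(0,\infty)$ that contains all half-lines $(x,\infty)$. Every function of $x$ with values in $[0,\infty]$ has a limit along it. (For countable $S$, a subsequence would do.) Divide the class into groups, placing $s$ and $t$ together when $n_s/n_t$ has a finite positive limit. By Lemma~\ref{lem:sep}, $\tau_J$ is additive over the groups. A sum of tail functions on disjoint sets is a tail function, so it suffices to treat one group.

Fix a site $t$ in the group, and put $\varepsilon=n_t/x\to0$ and $c_{s,x}=n_s/n_t$. Let $c_s$ and $\ell_J$ be the limits of $c_{s,x}$ and $L_{J,\varepsilon}$ along the ultrafilter. Replacing $u$ by $u/n_t$ in~\eqref{eq:union} gives the identity
\[
\tau_{J,x}(z)=\int_0^\infty L_{J,\varepsilon}\big[\{c_{s,x}\,g_{s,x}(c_{s,x}u)\}_{s\in J}\big]\,\mathrm du.
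\]
The functions $L_{J,\varepsilon}$ vanish at zero and are $1$-Lipschitz for the $\ell^1$ norm, so they converge locally uniformly. By Lemma~\ref{lem:g} and continuity of dilations, their arguments converge in $L^1$ to $c_sg_s(c_su)$. These limits are bounded and integrable. Therefore, along the ultrafilter,
\begin{equation}\label{eq:ell}
\tau_{J,x}(z)\to\int_0^\infty\ell_J\big[\{c_sg_s(c_su)\}_{s\in J}\big]\,\mathrm du.
\end{equation}
This is \eqref{eq:II}, where $c_s=1$, or \eqref{eq:III}, with $\ell$ in place of $L$.

The function $\exp(-L_{J,\varepsilon})$ is the survivor function of the minimum of a Poisson number, with mean $1/\varepsilon$, of independent copies of $U_J/\varepsilon$. Hence the functions $e^{-\ell_J}$ are consistent survivor functions with unit exponential margins. It remains to deal with homogeneity, for which there are three cases.

For type II, put $\sigma(z)=\ell_J[\{(\kappa_s-1)T_s(z_s)\}_s]$. Then $\tau_J(\theta z)=\theta\int_{1/\theta}^\infty\sigma(z/u)\,\mathrm du$, so
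\begin{equation}\label{eq:invII}
\sigma(z)=\frac{\mathrm d}{\mathrm d\theta}\tau_J(\theta z)\Big|_{\theta=1}-\tau_J(z).
\end{equation}
By~\eqref{eq:stable}, replacing each $z_s$ by $m^{1/\kappa_s}z_s$, where $m>0$, multiplies $\tau_J$ by $m$. By~\eqref{eq:invII} it also multiplies $\sigma$ by $m$. So $\ell_J$ is homogeneous of order one.

For type III with $\kappa>1$, put $\sigma(z)=\ell_J[\{c_sT_s'(z_s)\}_s]$, which is continuous. Then $\tau_J(z)=\int_0^\infty\sigma(z-uc)\,\mathrm du$, so
\begin{equation}\label{eq:invIII}
\sigma(z)=\frac{\mathrm d}{\mathrm d\theta}\tau_J(z+\theta c)\Big|_{\theta=0}.
\end{equation}
By~\eqref{eq:stable}, $\tau_J$ is homogeneous of order $\kappa$. So $\sigma$ is homogeneous of order $\kappa-1$, and $\ell_J$ of order one.

For type III with $\kappa=1$, formula~\eqref{eq:ell} uses $\ell_J$ only at the points $v=\{c_s\one(s\in K)\}_s$ with $K\subset J$. Taking $z=v$ in it gives $\ell_J(v)=\tau_J(v)=L_J^*(v)$. So $\ell$ can be replaced by the tail function $L^*$.\qed

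\subsection{Proof of Proposition~\ref{prop:compute}}

The derivation of~\eqref{eq:ell} did not use the existence of the joint limit, and it applies to type IV as well. If $L_{J,\varepsilon}\to L_J$, then \eqref{eq:ell} holds as an ordinary limit with $\ell_J=L_J$. This proves the first claim.

Conversely, suppose that $\tau_{J,x}$ converges and the indices exceed one. Formula \eqref{eq:invII}, or formula \eqref{eq:invIII}, which also holds for type IV, determines $\ell_J$ from $\tau_J$ and $c$. So $\ell_J$ is the same for every ultrafilter, and $L_{J,n_t(x)/x}$ converges. The function $n_t(x)/x$ is regularly varying with negative index. Hence there are $x(\varepsilon)\to\infty$ with $n_t\{x(\varepsilon)\}/x(\varepsilon)\sim\varepsilon$ as $\varepsilon\downarrow0$. The identity $L_{J,\theta\varepsilon}(v)=L_{J,\varepsilon}(\theta v)/\theta$ and the Lipschitz bound now show that $L_{J,\varepsilon}$ converges.\qed

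\subsection{Proof of Theorem~\ref{thm:spatial}$(iii)$}

For the sites not of type I we take $W_0=1$ and construct variables $W_s=1/R_s$ with unit means, independently for each class.

For type V, put $W_s=\one(s\in M)/p_s$. Then $\alpha_s=p_s$, and $R_s=\alpha_s$ exactly when $s\in M$. Formula~\eqref{eq:tauV} applies.

For a class of type II, III or IV, let $Y$ be an inverted max-stable process with the prescribed tail function $L$, and put $U_s=1-e^{-Y_s}$. Homogeneity of $L$ gives $L_{J,\varepsilon}\to L_J$. Put $R_s=F_s^{\leftarrow}(U_s)$, where $F_s$ vanishes up to $\alpha_s$ and is given on a short interval $(\alpha_s,r_s^*]$ by the following table.
\begin{center}
\begin{tabular}{lccc}
\hline
Type & $\alpha_s$ & $F_s(r)$ & $n_s(x)$, asymptotically\\ \hline
II & $0$ & $r^{\kappa_s}$ & $1$\\
III, $\kappa>1$ & $1/2$ & $c_s^\kappa(r-1/2)^{\kappa-1}$ & $c_s(2x/\kappa)^{1/\kappa}/2$\\
III, $\kappa=1$ & $1/2$ & $c_s/|\log(r-1/2)|$ & $c_sx/\log x$\\
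IV & $0$ & $e^{-1/r}$ & $\log x$\\ \hline
\end{tabular}
\end{center}
In each row $\Lambda_s'(r)=\int_{(0,r]}u^{-1}\,\mathrm dF_s(u)$ is finite and tends to zero as $r\downarrow\alpha_s$. Place the remaining mass of $F_s$ at the point $\{1-F_s(r_s^*)\}/\{1-\Lambda_s'(r_s^*)\}$. This point tends to $1$ as $r_s^*\downarrow\alpha_s$, so it exceeds $r_s^*$ when the interval is short. With this choice $\E W_s=1$.

Near $\alpha_s$, the function $\Lambda_s'(r)$ equals $\kappa_sr^{\kappa_s-1}/(\kappa_s-1)$ for type II, is asymptotic to $2F_s(r)$ for type III, and equals $(1+1/r)e^{-1/r}$ for type IV. So (H) holds with the required type and index, and solving $x\Lambda_s(q_s)=1$ gives the last column. Proposition~\ref{prop:compute} yields \eqref{eq:II} and \eqref{eq:III}. For type IV it yields $\int_0^\infty L_J(e^{z-u})\,\mathrm du=L_J(e^z)$, which is~\eqref{eq:I}.

On the sites of type I, let $X$ be an inverted max-stable process with the prescribed tail function, independent of everything else. Then $\Lambda_s(r)=r_+$, $a_s=0$, $b_s=1$, and \eqref{eq:I} holds exactly. By Lemma~\ref{lem:sep}, \eqref{eq:bonf} and \eqref{eq:pi}, the joint limit exists and the classes are independent.\qed

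\subsection{Proof of Theorem~\ref{thm:aci}}

By~\eqref{eq:kernel}, for $v\in(0,\infty)^J$,
\begin{equation}\label{eq:xi}
\Pr(\xi_J>v\mid X_0=x)=\{Q(J\cap M=\emptyset)+o(1)\}\exp\{-L^*_{J,x}(v)\}.
\end{equation}
Write $q=(q_s,q_t)$. Condition~\eqref{eq:aci} says that $xI_{st}\{q(x)\}\to0$. Replacing $x$ by $x/K$, it is equivalent to
\begin{equation}\label{eq:allK}
xI_{st}\{q(x/K)\}\to0\qquad\text{for every }K>0.
\end{equation}

Suppose that this holds for all pairs. Monotonicity of $I_{st}$ and \eqref{eq:bonf} give $L^*_{J,x}(v)\to\sum_sv_s$. If at most one $p_s$ is positive, then $Q(J\cap M=\emptyset)=\prod_{s\in J}(1-p_s)$, and the limit of~\eqref{eq:xi} factorises.

Conversely, suppose that for $J=\{s,t\}$ and $v_s=v_t=v$, expression~\eqref{eq:xi} tends to $(1-p_s)(1-p_t)e^{-2v}$. Since $0\le L^*_{J,x}(v,v)\le2v$, letting $v\downarrow0$ gives $Q(J\cap M=\emptyset)=(1-p_s)(1-p_t)>0$. It follows that $L^*_{J,x}(1,1)\to2$, which is~\eqref{eq:aci}, and that $Q(J\subset M)=p_sp_t$. If $p_s$ and $p_t$ were both positive, both sites would be of type V, and \eqref{eq:tauV} would give
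\[
L^*_{J,x}(1,1)\to2-p_sp_t\min(1/p_s,1/p_t)<2.
\]
This is a contradiction.

Now let $s$ and $t$ satisfy (H). The claim about different classes is Lemma~\ref{lem:sep}. Suppose that neither site is of type I, and put $m=\max(n_s,n_t)$ and $P=Q\{R_s\le q_s(x),R_t\le q_t(x)\}$. By Lemma~\ref{lem:g}, condition~\eqref{eq:aciQ} is equivalent to $xP/m\to0$.

Choose $z$ so that $r=q(x)$, and split~\eqref{eq:inter} at $K/m$. This gives
\[
xI_{st}\{q(x)\}\le K\,\frac{xP}{m}+\int_K^\infty(g_{s,x}+g_{t,x}).
\]
So \eqref{eq:aciQ} implies \eqref{eq:aci}, by Lemma~\ref{lem:g}.

For the converse take $r=A+2B$. At either site $q\le A+B=nB$, so $q(1+1/m)\le r$. The integrand in~\eqref{eq:inter} is therefore at least $P$ for $u\le1/m$, and $xP/m\le xI_{st}(r)$. By~\eqref{eq:taux}, $r\le q(x/K)$ for some fixed $K$ and all large $x$. So \eqref{eq:allK} gives $xP/m\to0$.\qed

\subsection{Proof of Proposition~\ref{prop:BR}}

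$(i)$ By~\eqref{eq:deriv}, $\Lambda_s'(r)=\Phi(\lambda_s/2+\lambda_s^{-1}\log r)$, where $\Phi$ is the standard normal distribution function. Mills' ratio shows that this is $\Gamma$-varying at $0$ with auxiliary function $\lambda_s^2r/|\log r|$. So $s$ is of type IV and, as $r\downarrow0$,
\[
\frac{\Lambda_s(r)}{\Lambda_s'(r)}\sim\frac{\lambda_s^2r}{|\log r|},\qquad \log\Lambda_s(r)\sim-\frac{(\log r)^2}{2\lambda_s^2}.
\]
Hence $|\log q_s(x)|\sim\lambda_s(2\log x)^{1/2}$ and
\[
n_s(x)\sim\frac{q_s\Lambda_s'(q_s)}{\Lambda_s(q_s)}\sim\frac{(2\log x)^{1/2}}{\lambda_s}.
\]
Thus the constants $c_s$ in Proposition~\ref{prop:compute} are proportional to $1/\lambda_s$.

Here $U_s=\Phi(-\eta_s/\lambda_s)$, so aligned sites share the same $U_s$. For other pairs the Gaussian correlation is less than one, and $Q(U_s\le\varepsilon,U_t\le\varepsilon)=o(\varepsilon)$ \citep{S60}. By Bonferroni's inequality, $L_{J,\varepsilon}(v)\to\sum_C\max_{s\in C}v_s$, where $C$ runs over the equivalence classes of aligned sites in $J$. Proposition~\ref{prop:compute} gives the independence and formula~\eqref{eq:BR}. Two aligned residuals are dependent, because the maximum of two positive functions is strictly smaller than their sum.

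$(ii)$ By the L\'evy--Khintchine representation of a continuous variogram,
\[
\gamma(s,t)=\sigma^2|s-t|^2+\int|e^{is\cdot\omega}-e^{it\cdot\omega}|^2\,\mu(\mathrm d\omega)
\]
for some $\sigma\ge0$ and a rotation-invariant $\sigma$-finite measure $\mu$ on $\R^k\setminus\{0\}$. If $\mu=0$, the model is the Smith model, and $s$ is aligned with $2s$.

Suppose that $\mu\ne0$ and that $\eta_s=c\eta_t$ for some $c>0$ and distinct $s,t\in S$. Polarisation gives
\[
0=\operatorname{var}(\eta_s-c\eta_t)\ge\int\big|e^{is\cdot\omega}-1-c(e^{it\cdot\omega}-1)\big|^2\,\mu(\mathrm d\omega).
\]
So $e^{is\cdot\omega}=1+c(e^{it\cdot\omega}-1)$ for $\mu$-almost every $\omega$. If $c=1$, then $(s-t)\cdot\omega\in2\pi\mathbb Z$. If $c\ne1$, taking squared moduli gives $c(c-1)\{1-\cos(t\cdot\omega)\}=0$, so $t\cdot\omega\in2\pi\mathbb Z$. In both cases $\mu$ is carried by countably many hyperplanes. For $k\ge2$, a hyperplane meets each sphere about the origin in a set of zero surface measure. Rotation invariance then forces $\mu=0$, a contradiction. So no two distinct sites are aligned, and the residuals are independent by~$(i)$.\qed

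\end{document}
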